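# The approximability of packing arbitrary polygons

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study packing $n$ arbitrary polygons into a minimum-area convex container, into bins, into a strip, or into a knapsack. For translations and every fixed $\varepsilon>0$, we give $O(n^\varepsilon)$-approximations in quasi-polynomial time. There is no restriction on shape, size or coordinates, and no resource augmentation. This is nearly optimal: under the Exponential Time Hypothesis, no quasi-polynomial algorithm achieves ratio $n^{1/(\log\log n)^3}$ for simple polygons, with or without rotations. Against solutions with an inverse-polynomial clearance between pieces, we obtain ratio $O(\log^2 n)$ in quasi-polynomial time and $O(n^\varepsilon)$ in polynomial time, also with rotations.

## 1. Introduction

The input is a set of $n$ polygons, called *pieces*. Each has connected interior and may have holes. Coordinates are rational and written in binary, and $N$ is the input length. A packing places pieces with disjoint interiors. We consider four problems.

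- **Area:** pack all pieces into a convex container of minimum area.
- **Bin:** pack all pieces into the fewest copies of a given rectangle $Q$.
- **Strip:** pack all pieces into a strip of given width and minimum height.
- **Knapsack:** pack as many pieces as possible into $Q$.

Quasi-polynomial time means $2^{(\log N)^{O(1)}}$. Logarithms are binary.

**Previous results.** For convex polygons, Alt, de Berg and Knauer [5] gave constant-factor approximations for Area, which Kurpisz and Suter [14] improved and extended. Merino and Wiese [15] treated Knapsack for convex polygons. Restricted nonconvex classes are handled in [11, 12].

Abrahamsen, Conradi, Khan, Stade, Wong, Yan and Zhang [1] recently gave polynomial-time $O(\log n)$-approximations for star-shaped polygons and proved that Area is APX-hard. They also reduced Area for general polygons to a bin packing problem, for which they give no algorithm.

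For general polygons, the known algorithms with guarantees take time exponential in $n$, even when a geometric tolerance is allowed [10]. Exact feasibility with rotations is $\exists\mathbb R$-complete [2]. To my knowledge, neither a ratio $n^{1-\Omega(1)}$ in quasi-polynomial time nor any superconstant hardness was known.

**New results.** The first two theorems nearly close this gap for translations.

**Theorem 1.** For every fixed $\varepsilon>0$, the translational versions of all four problems have deterministic quasi-polynomial-time $O(n^\varepsilon)$-approximations.

**Theorem 2.** Consider any of the four problems for simple polygons, with or without rotations. No quasi-polynomial-time algorithm has ratio

- (a) $n^{1/(\log\log n)^3}$, unless 3SAT instances of size $\nu$ can be solved in time $2^{\nu^{o(1)}}$, which would refute the Exponential Time Hypothesis;
- (b) $2^{(\log n)^{1-\varepsilon}}$ for a fixed $\varepsilon>0$, unless NP has quasi-polynomial-time algorithms.

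For Bin and Strip this holds even if all diameters are at most any fixed fraction of the container width.

Thus the logarithmic guarantee of [1] does not extend to simple polygons. The next theorem shows that this hardness depends on extremely tight fits. Scale the pieces to have diameter at most 1. For $0<\delta<1$, let $\mathrm{OPT}_\delta$ be the optimum when every piece is replaced by its $\delta$-neighbourhood.

**Theorem 3.** For all four problems, with or without rotations, a packing of the original pieces that is at most a factor $O(\log^2 n)$ worse than $\mathrm{OPT}_\delta$ can be found in time $(N/\delta)^{\operatorname{polylog} n}$. A factor $O(n^\varepsilon)$ can be achieved in randomized time $(N/\delta)^{O_\varepsilon(1)}$.

**Methods.** Section 2 handles pieces with explicit lists of allowed positions. It combines sampling and planar separators, following Adamaszek, Har-Peled and Wiese [3], with the recursive greedy method of Chekuri and Pál [9].

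The main difficulty is that no short lists are available. In a tight packing, the position of one piece can depend on all the others. Sections 3 and 4 show that we can keep $\Omega(m^{1-\varepsilon})$ of any $m$ packed pieces and move them so that each position has a description of polylogarithmic length. Section 5 exploits the same difficulty to prove hardness, by storing an entire truth assignment in the position of one piece.

## 2. Packing from finite lists

Let $Q$ be axis-parallel, and treat its closed exterior as an immovable piece $P_0$. We use three notions, relative to a collection of placed pieces that includes $P_0$ and a parameter $b$.

- A *block* is a piece, or a closed trapezoid (possibly a triangle) bounded by two edges of pieces and the vertical lines through two vertices of pieces. Each block is defined by at most four pieces.
- A *room* is a connected component, lying in $Q$, of the complement of at most $b$ blocks. These blocks are its *walls*.
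- A *cut* of a room $\Omega$ is a family of at most $b$ blocks whose interiors are disjoint and contained in $\Omega$.

**Lemma 4.** For $0<\beta<1$ there is $b=(2/\beta)^{O(1)}$ such that every packing of $m$ pieces in $Q$ has a rooted tree with at most $\log m+1$ levels and the following properties.

1. Each node $v$ has a room $\Omega_v$ and a cut $\mathcal Z_v$ of that room. The root room is the interior of $Q$.
2. The rooms of the children of $v$ are distinct components of $\Omega_v\setminus\bigcup\mathcal Z_v$.
3. At least $(1-\beta)^{\log m+1}m$ pieces belong to cuts.

*Proof.* We describe one step. We have a room $\Omega$ whose walls $\mathcal W$ have disjoint interiors, and a nonempty set $S$ of pieces with interiors in $\Omega$.

Consider vertical segments whose abscissa is not that of a vertex. Each defines the set of pieces of $S$ whose interiors it meets. This set system has VC-dimension at most 4. Indeed, if five pieces were shattered, each pair would be joined by a segment avoiding the interiors of the other three. Shifting these segments to distinct abscissae would give a plane drawing of $K_5$. By the $\varepsilon$-net theorem [13], there is $X\subseteq S$ with $|X|\le b$ such that any such segment avoiding the interiors of $X$ meets only $O(|S|\log b/b)$ interiors.

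Slice $\Omega\setminus\bigcup X$ into trapezoids by the vertical lines through all vertices of the packing. A piece of $S$ whose interior meets one of these trapezoids meets its vertical midline. So each trapezoid meets $O(|S|\log b/b)$ interiors.

Form a graph on these trapezoids and the blocks of $\mathcal W\cup X$, joining two if they share a boundary segment of positive length. It is planar and dominated by $\mathcal W\cup X$. A planar graph with a dominating set of size $k$ has treewidth $O(\sqrt k)$ [4]. Hence, for any vertex weights, deleting $O(\sqrt b)$ vertices leaves components of at most half the total weight.

Apply this twice. First give each wall weight 1. Then let each piece of $X$ put weight 1 on itself, and each other piece of $S$ put weight 1 on a trapezoid meeting its interior. Let $\mathcal Z'$ be the union of the two separators, and let $\mathcal Z=\mathcal Z'\setminus\mathcal W$ be the cut. Discard the pieces whose interiors meet a trapezoid of $\mathcal Z$. For suitable $b$, their number is $O(|S|\log b/\sqrt b)\le\beta|S|$.

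The interior of each remaining piece outside $\mathcal Z$ lies in a component $\Omega'$ of $\Omega\setminus\bigcup\mathcal Z$. The open set $\Omega'$ stays connected after deleting finitely many points. So all graph vertices whose interiors meet $\Omega'$ belong to one component $\mathcal C$ of the graph minus $\mathcal Z'$. Therefore $\Omega'$ contains at most $|S|/2$ remaining pieces.

The boundary of $\Omega'$ lies on the blocks of $\mathcal Z'\cup(\mathcal W\cap\mathcal C)$. These have disjoint interiors, and there are at most $O(\sqrt b)+b/2\le b$ of them. Thus $\Omega'$ is a room. Recurse in every such room that contains a remaining piece. ∎

**Proposition 5.** Suppose each piece has an explicit list of allowed placements in $Q$, with total input length $M$. Knapsack restricted to these placements has an $O(\log n)$-approximation in time $M^{\operatorname{polylog} n}$, and an $O(n^\varepsilon)$-approximation in randomized time $M^{O_\varepsilon(1)}$.

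*Proof.* The listed placements define $M^{O(b)}$ rooms and cuts. In any tree satisfying properties 1 and 2, the placed pieces in the cuts have disjoint interiors.

For the first algorithm take $\beta=1/(2\log n+2)$, so that some tree retains half of an optimal solution. The recursive procedure receives a room, a depth bound $h$, and a set of available pieces. For every cut, it takes the available pieces in that cut, once each. If $h>1$, it then visits the resulting rooms in turn, recursing with bound $h-1$ and the pieces still available. It returns the best outcome.

We claim that it obtains at least a $1/h$ fraction of the set $O$ of available pieces in any tree with $h$ levels rooted at that room. This is clear for $h=1$. Otherwise, let $G$ be the set obtained when the root cut of that tree is tried. The pieces of $O\setminus G$ occur below the root and remain available throughout. Induction, summed over the child rooms, gives $(h-1)|G|\ge|O\setminus G|$. Hence $h|G|\ge|O|$. Take $h=\lfloor\log n\rfloor+1$.

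For the second algorithm we use Bamas, Li and Rohwedder [7, Theorem 1.1]. They consider an acyclic dynamic program in which each choice contributes a nonnegative integer vector and a list of subproblems whose solutions are added to it. There is a linear objective, and there are $n$ additional packing constraints. If an optimal constrained solution has a derivation tree of size $\Delta$, their randomized algorithm finds a solution that is at least as good and violates the constraints by a factor $O(\gamma^{-2}\Delta^\gamma\log n)$. For fixed $\gamma$, the time is polynomial in $\Delta$ and the size of the program.

Take $\beta$ to be a small constant. A subproblem is a room with a depth bound. It chooses a cut, and auxiliary subproblems then select the used child rooms in increasing order of a fixed numbering. The vector counts how often each piece is used. We maximize the total count, subject to each count being at most 1.

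Lemma 4 supplies a solution with $\Delta=O(n\log n)$ that loses a factor $O(n^{O(\beta)})$. Run the algorithm and delete repeated pieces. For small $\beta$ and $\gamma$, the total loss is $O(n^\varepsilon)$. ∎

An $\alpha$-approximation for Knapsack gives an $O(\alpha\log n)$-approximation for Bin. If $k$ bins suffice, each application packs at least a $1/(\alpha k)$ fraction of the remaining pieces.

*Proof of Theorem 3.* Consider a packing of the enlarged pieces in a rectangle. By closing gaps in its two projections, we may assume that it lies within a corner square of side $3n$. A fine net of translations and, if allowed, rational rotations gives $\operatorname{poly}(n/\delta)$ placements per piece, one of which lies inside its enlarged copy. Proposition 5 now handles Knapsack and Bin.

For Strip, try all heights that are multiples of $\delta$ up to $O(n)$. For Area, also try widths and a net of orientations, using the fact that a convex set lies in a rectangle of at most twice its area. One of these $\operatorname{poly}(n/\delta)$ rectangles holds all enlarged pieces and has cost $O(\mathrm{OPT}_\delta)$. Solve Bin for each rectangle, stack the bins, and return the best result. ∎

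## 3. A pruning lemma for linear constraints on a tree

A *symmetric polyhedron* is a finite intersection of sets $\{x:|f(x)|\le c\}$ with $f$ linear and $c\ge0$. This class is closed under projection. We need a standard maximum-determinant fact.

**Lemma 6.** Among finitely many symmetric polyhedra in dimension at most $d$, there are at most $d$ whose intersection is contained in $d$ times the intersection of all.

*Proof.* It suffices to treat single constraints. Choose a basis of the equations and restrict to their solution space. Normalize the other constraints to $|f|\le1$. Among these functionals, choose a basis of their span with maximum absolute determinant. By Cramer's rule, every other functional is a combination of this basis with coefficients in $[-1,1]$. ∎

### Levels and descents

Consider a rooted tree in which every node has at most two children and every leaf has depth $L\ge2$. Each node $v$ has a vector space $V_v$ of *states*, of dimension at most $d$. Each edge $vu$ has a symmetric polyhedron $\Gamma_{vu}\subseteq V_v\times V_u$. For any descendant $u$ of $v$, let $\Gamma_{vu}$ be the composition of the relations along the path. Let $\Gamma_{vv}$ be the identity.

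Define symmetric polyhedra $A_v^j$, starting with $A_v^0=V_v$. For each descendant $u$ of $v$, including $v$, consider the set of states at $v$ that $\Gamma_{vu}$ relates to some state in $A_u^j$. Select at most $d$ of these sets by Lemma 6. Let $A_v^{j+1}$ be their intersection scaled by $1/(16d)$. Then, for every descendant $u$,

$$x\in A_v^{j+1}\ \Longrightarrow\ \text{there is } x'\in\tfrac1{16}A_u^j \text{ with } (x,x')\in\tfrac1{16}\Gamma_{vu}. \tag{1}$$

In particular $A_v^{j+1}\subseteq\frac1{16}A_v^j$. A state in $A_v^j$ is said to have *level* $j$. It then also has every lower level.

Fix a root-to-leaf path, and name its nodes by their depths $0,\dots,L$, which we call *times*. Choose an integer $J$ and a set of times, called *checkpoints*, that contains $0$ and $L$. A *descent* starts with any state $x_0$ of level $J$. It moves from a checkpoint $s$ to the next checkpoint $t$ as follows.

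> Let $j\le J$ be largest such that some $x\in\frac12A_t^j$ satisfies $(x_s,x)\in\frac12\Gamma_{st}$. Choose any $x_t\in A_t^j$ with $(x_s,x_t)\in\Gamma_{st}$.

The descent is *stuck* if no such $j\ge0$ exists. The factor $\frac12$ will leave room for rounding. By (1), a move from a positive level succeeds and loses at most one level. So $J=L$ always suffices. The next lemma reduces this exponentially by skipping a small fraction of the times.

**Lemma 7 (pruning lemma).** For every $d$ and $\gamma>0$ there is $J=O_{d,\gamma}(\log L)$ with the following property. Every root-to-leaf path has a checkpoint set, omitting at most $\gamma L$ times, for which no descent gets stuck.

The proof rests on a way to regain lost levels. For $s\le t$, put

$$Y_{st}=\{y:(0,y)\in\Gamma_{st}\},\qquad \kappa(s,t,j)=\min\{\dim E:\ Y_{st}\subseteq A_t^j+E\},$$

where $E$ ranges over subspaces of $V_t$. Informally, $\kappa$ counts the directions in which choices made after time $s$ can steer the state at $t$, at the resolution of level $j$. We have $Y_{st}\subseteq Y_{rt}$ for $r\le s$. So $\kappa$ is nonincreasing in $s$ and nondecreasing in $j$.

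**Lemma 8 (recovery).** Let $p\ge0$ and $p+2\le j\le q\le J$. Let $r\le s<t$ be checkpoints, with $s,t$ consecutive. Suppose that $x_r$ has level $j$, that $x_s$ has level $p+2$, and that $\kappa(s,t,p)\ge\kappa(r,t,q)$. Then $x_t$ has level $j-2$.

*Proof.* Put $A=A_t^{j-1}$ and $A'=A_t^{p+1}$, so $A\subseteq A'$. By (1), there are

$$x^*\in\tfrac1{16}A \text{ with } (x_r,x^*)\in\Gamma_{rt},\qquad x'\in\tfrac1{16}A' \text{ with } (x_s,x')\in\tfrac1{16}\Gamma_{st}.$$

Also $(x_r,x')\in\Gamma_{rt}$, so $x'-x^*\in2Y_{rt}$. Choose $E$ of dimension $\kappa(r,t,q)$ with $Y_{rt}\subseteq A+E$. Write $x'-x^*=a+e$ with $a\in2A$ and $e\in E$. Then $e\in3A'$.

Let $B=(Y_{st}+A)\cap E$. Since $Y_{st}\subseteq A+E$, we have $Y_{st}\subseteq B+A$. Suppose $4e\notin B$. As $B$ is symmetric and convex, some linear functional $f$ on $E$ has $f(4e)=1$ and $|f|\le1$ on $B$. Then

$$Y_{st}\subseteq[-4e,4e]+\ker f+A\subseteq13A'+\ker f\subseteq A_t^p+\ker f .$$

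This gives $\kappa(s,t,p)<\dim E$, a contradiction.

Hence $e=y+a'$ with $y\in\frac14Y_{st}$ and $a'\in\frac14A$. The state $x=x'-y=x^*+a+a'$ lies in $3A\subseteq\frac12A_t^{j-2}$, and $(x_s,x)\in\frac12\Gamma_{st}$. ∎

*Proof of Lemma 7.* Put $T=\lceil4(d+1)/\gamma\rceil$, $w_{-1}=1$ and $w_k=Tw_{k-1}+4$. Let

$$J=w_d\,\lceil2d(1+\log L)/\gamma\rceil,$$

and divide $[0,J]$ into consecutive *bands* $[p,q]$ of length $w_d$.

**Choosing a band.** For $1\le k\le d$, let $\ell_k(t,j)$ be the least value of $t-s$ with $\kappa(s,t,j)\ge k$, or $\infty$ if there is none. It lies in $\{1,\dots,L,\infty\}$ and is nonincreasing in $j$. Call $t$ *good* for the band $[p,q]$ if $\ell_k(t,p)\le2\ell_k(t,q)$ for every $k$.

Each time is bad for at most $d(1+\log L)$ bands. We can therefore fix a band with at most $\gamma L/2$ bad times. For every good time $t$,

$$\kappa(s,t,q)\ge k\ \Longrightarrow\ \kappa(s',t,p)\ge k\quad\text{for all }0\le s'\le2s-t. \tag{2}$$

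**Claim.** Let $-1\le k\le d$ and $r<e$. Suppose $\kappa(r,t,q)\le k$ for every good $t$ with $r<t<e$. Then one can choose checkpoints in $[r,e]$, including both ends, such that:

- at most $2(k+1)(e-r)/T$ good times are omitted;
- if $x_r$ has level $j$ with $p+w_k\le j\le q$, then the descent reaches $e$ and has level $j-w_k$ at all these checkpoints.

The lemma follows by taking $k=d$, $[r,e]=[0,L]$ and $j=q$.

We prove the claim by induction on $k$. If $k=-1$, there is no good time strictly between $r$ and $e$, and a single move suffices.

Let $k\ge0$. Put $t_0=r$. As long as possible, let $t_i$ be the first good time in $(t_{i-1},e)$ with $\kappa(t_{i-1},t_i,q)\ge k$. These times divide $[r,e]$ into *segments*. Every segment, and every initial part of one, satisfies the hypothesis for $k-1$.

Choose a residue class modulo $T$ of the indices $i\ge1$ for which $\sum(t_i-t_{i-1})\le(e-r)/T$. For each chosen $i$, delete the open interval

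$$\big(\max\{r,\,2t_{i-1}-t_i\},\ t_i\big).$$

The deleted set has length at most $2(e-r)/T$. Each of its components is an interval $(s,t)$ that ends at a chosen $t_i$. Make $s$ and $t$ consecutive checkpoints.

What remains is a union of closed stretches. Each begins at $r$ or at a chosen $t_i$ and consists of at most $T$ segments, the last possibly truncated. Choose checkpoints in these segments by induction. This gives the stated bound on omitted good times.

We show from left to right that every stretch begins at level $j-2$. This holds at $r$. Within such a stretch, induction keeps the level at least

$$j-2-Tw_{k-1}=j-w_k+2\ge p+2 .$$

Consider the next deleted component $(s,t)$. If $s=r$, then $x_t$ has level $j-1$ by (1). Otherwise, (2) and the hypothesis give $\kappa(s,t,p)\ge k\ge\kappa(r,t,q)$. By Lemma 8, $x_t$ has level $j-2$. ∎

## 4. Proof of Theorem 1

**Proposition 9.** For fixed $\varepsilon>0$, one can compute in quasi-polynomial time a set $\mathcal T$ of translation vectors with the following property. If $m$ pieces can be packed in $Q$ by translations, then $\Omega(m^{1-\varepsilon})$ of them can be packed using vectors of $\mathcal T$.

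*Proof.* Constants in this proof may depend on $\varepsilon$.

**Tests.** Let $I$ be a set of pieces containing $P_0$. Its *tests* are the following affine functions of the translation vectors: the coordinate differences of two vertices, and the signed area of the triangle formed by an edge and a vertex.

The edges of $I$ and the vertical lines through its vertices divide the plane into cells. Suppose we move the pieces of a packing without changing the sign ($+$, $0$ or $-$) of any test. Then the order of the vertical lines is preserved, including ties. So is the order of vertices and edges along each line. For two edges this holds because they do not cross, so their order is determined by the signs at the ends of their common $x$-range.

Thus a homeomorphism of the plane maps each cell to the corresponding cell, and each piece to its translate. In particular, the result is a packing.

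Prescribing all signs gives a system of linear equations and strict inequalities. We may therefore start from a packing $t$ of the $m$ pieces that has polynomial bit length. Every nonzero test value $f(t)$ then satisfies $\big|\log|f(t)|\big|\le N^{O(1)}$.

**The tree.** Apply Lemma 4 with a small constant $\beta$, so that $\Omega(m^{1-\varepsilon/2})$ nodes have a piece in their cut. The *bag* $I_v$ consists of $P_0$ and the pieces defining the walls and the cut of $v$. Attach a new leaf, with the same bag, to every node that has a piece in its cut. Delete all subtrees that contain no new leaf.

Make the tree binary by inserting copies of parent nodes. By Kraft's inequality, a child holding $w'$ of its parent's $w$ leaves can be placed at most $\log(w/w')+1$ steps below it. These bounds telescope. After padding with copies of the leaves, all leaves have depth $L=\lfloor2\log m\rfloor+2$.

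A state at $v$ is a vector $x$ of displacements of the pieces of $I_v\setminus\{P_0\}$. Its dimension is at most $d=16b$. Apply Lemma 6 to the constraints $|f(t+x)-f(t)|\le|f(t)|$, where $f$ ranges over the tests of $I_v$. For the at most $d$ selected tests, impose

$$|f(t+x)-f(t)|\le|f(t)|/(2d).$$

Call the resulting set $C_v$. Every state in $C_v$ preserves the signs of all tests of $I_v$. For an edge $vu$, let $\Gamma_{vu}$ consist of the pairs in $C_v\times C_u$ that agree on $I_v\cap I_u$.

**Pruning.** Apply Lemma 7 with a small constant $\gamma$. There are at most $2^{H(\gamma)L}$ possible checkpoint sets, where $H$ is binary entropy. Keep the paths that use the most common one.

At each node whose depth is not a checkpoint, keep only one child. Random choices retain at least a $2^{-\gamma L}$ fraction of the leaves in expectation. For small $\gamma$, we can thus retain $\Omega(m^{1-\varepsilon})$ leaves. The sets $A_v^j$ remain those of the unpruned tree.

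The pruned tree branches only at checkpoints, so we can run a descent on all of it. Each move also supplies states for the nodes it skips, by the definition of $\Gamma_{st}$. This gives states $x_v$ satisfying every remaining edge relation.

**Any such states give a packing.** Let $h_v$ be the homeomorphism associated with $x_v$. Let $u$ be a child of $v$ in the original tree, with both surviving. The walls of $\Omega_u$ are walls or cut blocks of $v$, so $\Omega_u$ is a union of cells of $I_v\cap I_u$. The two states agree on these pieces, and hence $h_u(\Omega_u)=h_v(\Omega_u)$.

Consequently, the moved child rooms and the interiors of the moved pieces of $\mathcal Z_v$ are disjoint subsets of $h_v(\Omega_v)$. By induction, the pieces in all surviving cuts form a packing in $Q$. There is at least one such piece per leaf.

**Short descriptions.** Consider a move from a checkpoint $s$ to the next checkpoint $u$, with target level $j$. Unfold the conditions $x_u\in A_u^j$ and $(x_s,x_u)\in\Gamma_{su}$ into a linear system with auxiliary states. Each level of the definition uses at most $d$ paths. So there are $O((2d)^JL)=L^{O(1)}$ auxiliary states.

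Use the absolute positions $t'=t+x$ as variables. Each constraint then either equates two positions or has the form

$$|f(t')-f(t)|\le\theta|f(t)|,\qquad \theta\ge(16d)^{-J-1}. \tag{3}$$

By the definition of a move, the system remains feasible when every $\theta$ is halved. Replace each interval in (3) by one that lies between its half-width and full-width versions and has floating-point endpoints. If $f(t)=0$, keep the equation $f(t')=0$. The mantissas need $O(J)$ bits and the exponents need $O(\log N)$ bits.

The resulting linear program is feasible, and every solution is a legal move. Given the positions at $s$, it is described by $(\log N)^{O(1)}$ bits that name its variables, tests and endpoints. The description does not require knowing $t$. The initial state is obtained in the same way, since $0\in\frac12A_0^J$.

Solve each program by a fixed algorithm that returns a basic solution. Earlier positions enter only the right-hand side. By Cramer's rule, the bit length over a common denominator grows by only an additive $N^{O(1)}$ per move.

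Every final position is therefore computed in polynomial time from the descriptions of at most $L+1$ programs. Enumerate all strings of this polylogarithmic length, and let $\mathcal T$ contain all positions they produce. ∎

Propositions 5 and 9, applied with a smaller $\varepsilon$, prove Theorem 1 for Knapsack and hence for Bin.

For Strip, let $h$ be the maximum height of a piece. Use bins of the strip's width and of height $2h$. An optimal packing splits into $\lceil\mathrm{OPT}/h\rceil\le2\,\mathrm{OPT}/h$ such bins. Solve Bin and stack the bins.

For Area, consider all vectors joining two vertices of the same piece. Choose two with maximum absolute determinant, and map them linearly to the unit coordinate vectors. This preserves area ratios. By Cramer's rule, every piece now fits in a unit square.

An optimal container $C$ contains a horizontal and a vertical unit segment. If a convex set contains a unit segment, its Minkowski sum with a parallel segment of length 2 has at most five times its area. Hence $C+[-1,1]^2$ has area at most $25\,\mathrm{OPT}$, and $C$ meets at most that many unit grid cells. The pieces meeting one cell fit in a $3\times3$ bin. Solve Bin for this square and stack the bins. This completes the proof of Theorem 1. ∎

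## 5. Proof of Theorem 2

We build a constraint system with a small gap, amplify the gap by a product, and realize the product with thin polygons.

### 5.1 A system with a small gap

A *system* is a graph on linearly ordered vertices with positive integer weights, of total weight $W$. Its edges are divided between two *pages*. No page has edges $uv$ and $u'v'$ with $u<u'<v<v'$.

Each edge $uv$ with $u<v$ has a set $F_{uv}\subseteq\mathbb R^2$. This is either a line $y=\mu x$ with $|\mu|\le1$, or a nonempty finite subset of the $x$-axis. A vertex set $S$ is *$\eta$-feasible* if there are points $t_v$ such that, for every edge within $S$, the difference $t_v-t_u$ is at $\ell_\infty$-distance at most $\eta$ from $F_{uv}$.

By the PCP theorem [6], there is $\gamma_0>0$ for which it is NP-hard to distinguish satisfiable 3CNF formulas from those in which every assignment violates a $\gamma_0$ fraction of the clauses. Take such a formula with $\nu$ clauses, where $\nu$ is large.

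**Lemma 10.** In time $W^{O(1)}$, one can construct a system with $\nu\le W\le\nu^{O(\log\log\nu)}$ and a number $\eta=2^{-W^{O(1)}}$ such that:

- all finite sets $F_{uv}$ lie in $[-\frac14,\frac14]$;
- if the formula is satisfiable, the whole vertex set is $0$-feasible with $\|t_v\|_\infty\le\frac14$;
- otherwise, every $\eta$-feasible set has weight at most $(1-\beta)W$, where $\beta=\Theta(1/\log\nu)$.

*Proof.* We use the classical Chinese-remainder encoding of an assignment as an integer. The main task is to enforce integrality even after some vertices are deleted. We repeatedly split a number into two halves and check several linear combinations of them. This resembles the folding step of the FRI proximity test [8].

Give the variables distinct primes $p_i\in(\nu,\nu^2)$. Their product $Z$ is at most $2^{\nu^2}$. Put

$$D=\lceil2\log\nu\rceil,\qquad m=D+1,\qquad M_h=4m^2\,2^{2^h},\qquad B_h=2m^2\,2^{2^{h-1}}.$$

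The graph consists of a *ground* vertex and a rooted tree. Put the ground first and the tree in preorder. Tree edges use one page and ground edges use the other. We normalize the position of the ground to be $0$, and write $t_v=(x_v,y_v)$.

Each non-root tree vertex $v$ has an integer *slope* $s_v\ge1$. The edge to its parent has the line $x+s_vy=0$. Define $\operatorname{val}(v)=x_v+s_vy_v$. For a child $u$ of $v$, the edge constraint says

$$\operatorname{val}(u)=\operatorname{val}(v)+(s_u-s_v)\,y_v. \tag{4}$$

**Integer gadgets.** A gadget of height 0 is a leaf whose ground edge has the set $\{-M_0,\dots,M_0\}\times\{0\}$. A gadget of height $h\ge1$ and slope $s$ has a top vertex of slope $s$ with $m$ children. These are gadgets of height $h-1$ and slopes $s+B_h+j$, for $0\le j<m$.

A gadget of height $h$ can take any integer value $z$ with $|z|\le M_h$. For $h\ge1$, give its top vertex $y=-\lfloor z/B_h\rfloor$. By (4), the children have values $(z\bmod B_h)+jy$, which are at most $M_{h-1}$ in absolute value.

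Give a vertex at depth $i$ in a gadget of height $D$ the weight $m^{-i}$. Let $S$ be a $0$-feasible set that contains the ground. Call a gadget vertex *certified* if it is in $S$ and either is a leaf or has two certified children.

Every certified value lies in the ring $\mathbb A=\mathbb Z[1/m!]$. Indeed, the values of two certified children differ by $(j-j')y_v$. So $y_v\in\mathbb A$, and (4) gives $\operatorname{val}(v)\in\mathbb A$.

An uncertified vertex is missing from $S$ or has at least $m-1$ uncertified children. By induction on its height $h$, its subtree misses at least $(1-1/m)^h$ times its weight. So an uncertified top vertex costs weight at least $(1-1/m)^D>1/3$.

**Clauses.** Join the root to the ground by the line $y=0$, so that its position is $(z,0)$. For a clause $c$, let $q_c$ be the product of its primes. Let $R_c$ be the set of integers $a\in[0,q_c)$ that satisfy $c$, where variable $i$ is true exactly when $a\equiv1\pmod{p_i}$.

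Give the root a child $c$ of slope 1, whose value is therefore $z$. This vertex has two children:

- a leaf of slope $1+q_c$, whose ground edge has the set $R_c\times\{0\}$;
- an integer gadget of height $D$ and slope $2+q_c$.

Their values are $a=z+q_cy_c$ and $a+y_c$. Give $c$ and its leaf child weight 1 each. Give the root and the ground weight $\nu$ each. The total weight is $\nu(D+5)$.

If the formula is satisfiable, encode a satisfying assignment by $z\in[0,Z)$ and set $y_c=-\lfloor z/q_c\rfloor$. Since $|a+y_c|\le2Z\le M_D$, all constraints can be met.

Conversely, let $S$ be $0$-feasible and contain the root and the ground. Declare variable $i$ true if $z\in1+p_i\mathbb A$. Suppose the subtree of a clause $c$ misses weight at most $1/3$. Then $c$ and its leaf child are in $S$, and its gadget is certified. Hence $y_c\in\mathbb A$ and $z\in a+q_c\mathbb A$ for some $a\in R_c$. Since $p_i>m$, we have $\mathbb A/p_i\mathbb A=\mathbb Z/p_i\mathbb Z$, so the assignment satisfies $c$. In the unsatisfiable case, every $0$-feasible set therefore misses weight at least $\gamma_0\nu/3$.

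Multiply the weights by $m^D$. The intended coordinates are at most $2^{\nu^{O(1)}}$ in absolute value, and we scale the plane to obtain the bounds $\frac14$.

Finally, let $S$ be $\eta$-feasible. Fix a nearest element in each of its finite sets. This gives a system of linear equations of bit length $W^{O(1)}$ that is satisfied up to error $2\eta$. If it were inconsistent, a combination of the equations with coefficients of bit length $W^{O(1)}$ would read $0=1$. This is impossible for suitable $\eta=2^{-W^{O(1)}}$. So $S$ is $0$-feasible. ∎

### 5.2 The product

Fix $k\ge1$. For each word $v_1\dots v_k$ of vertices, create as many *wires* as the product of its weights. Number the $n=W^k$ wires $1,\dots,n$ in lexicographic order. Write $[\pi]$ for the set of wires whose word has prefix $\pi$. Put $\sigma_i=(\eta/6n)^{i-1}$.

For every prefix $\pi$ of length $i-1<k$ and every edge $uv$, create a *link* of stage $i$ between $A=[\pi u]$ and $B=[\pi v]$, with the set $F=\sigma_iF_{uv}$.

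Call a set $S$ of wires *consistent* if there are vectors $\tau_a$ such that, for each link, $\tau_b-\tau_a$ is within $\ell_\infty$-distance $\eta\sigma_i$ of $F$ for all $a\in A\cap S$ and $b\in B\cap S$. In that case, for each prefix $\pi$, the set $\{v:[\pi v]\cap S\ne\emptyset\}$ is $\eta$-feasible: pick representatives and divide by $\sigma_i$. By induction on the word length, in the unsatisfiable case every consistent set satisfies

$$|S|\le(1-\beta)^kn. \tag{5}$$

In the satisfiable case, give a wire $a$ with word $v_1\dots v_k$ the *intended translation* $t_a=\sum_i\sigma_it_{v_i}$. In the $\ell_\infty$ norm, any two of these differ by at most 1. For a link of stage $i$, translations within $A$, or within $B$, differ by at most $\sigma_{i+1}$. For $a\in A$ and $b\in B$, the vector $t_b-t_a$ is within $\sigma_{i+1}$ of $F$.

**Ordering the links.** For each page, list its links by the following procedure, starting from the empty prefix. To process $\pi$, list the links of $\pi$ in order of increasing edge length $v-u$. As soon as a vertex $w$ has no unlisted edge on this page, possibly at the outset, process $\pi w$. For a full word, do nothing.

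This order has the following property.

> $(*)$ When a link between $A$ and $B$ is listed, every wire numbered strictly between $A$ and $B$ has already had all its links on that page listed.

Indeed, such a wire has a prefix $\pi w$ with $u<w<v$. Its links of earlier stages precede the processing of $\pi$. All edges at $w$ on this page lie within $[u,v]$ and are shorter than $uv$. Its links of later stages were listed when $\pi w$ was processed.

### 5.3 The polygons

We draw the wires along a serpentine track with horizontal *rows* indexed by integers. Row $r$ has sign $\omega=(-1)^r$.

Each link receives two consecutive rows. The links of one page receive $(2,3),(4,5),\dots$ in order, and those of the other page receive $(-1,-2),(-3,-4),\dots$. A wire occupies the smallest interval of rows that contains $0$, $1$ and the rows of all its links. By $(*)$, no wire between $A$ and $B$ is present in the rows of their link.

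**Rows.** Put $G=1000n$ and $H=10nG$. In row $r$, wire $a$ is the graph of $x\mapsto rH+\omega f_a(x)$ for $|x|\le H$. By default, $f_a(x)=aG$.

Consider a row of a link $(A,B,F)$ of stage $i$. Define $h_\omega(x)=\omega\mu x$ if $F$ is the line $y=\mu x$, and $h_\omega(x)=\operatorname{dist}((x,0),F)$ if $F$ is finite. Every $\Delta\in F$ satisfies $\omega\Delta_y=h_\omega(\Delta_x)$. Conversely,

$$\omega\Delta_y\ge h_\omega(\Delta_x)-\zeta\ \text{ for both signs }\omega\ \Longrightarrow\ \Delta\text{ is within }\zeta\text{ of }F. \tag{6}$$

Put $g=3\sigma_{i+1}$ and $y_0=(\max A+\frac12)G$. For $a\in A$ and $b\in B$, replace the default by

$$f_a(x)=\max\big\{aG,\ y_0+ag+\min\{h_\omega(x),\,G/4-|x|\}\big\},$$

$$f_b(x)=\min\big\{bG,\ y_0+bg+|x|\big\}.$$

Thus the wires of $A$ display the graph of $h_\omega$, and those of $B$ probe it with a sharp tip. All these functions are 1-Lipschitz and have their default values for $|x|\ge H/2$.

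**Turns.** For $r\ne0$, a wire $a$ that occupies rows $r$ and $r+1$ is extended horizontally in both and joined by a vertical segment. This segment is at $x=2H-aG$ for even $r$, and at $x=-2H-aG$ for odd $r$.

Let $R\ge H$ bound the distance from the origin of everything drawn so far, and put $K=\lceil60nR/\sigma_{k+1}\rceil$. Join rows 0 and 1 of wire $a$ by a large loop through the points

$$(H,aG),\ (2H,3a),\ (K-3a,3a),\ (K-3a,K-3a),$$

$$(3H+3a,K-3a),\ (3H+3a,H-3a),\ (2H,H-3a),\ (H,H-aG).$$

Each wire is a simple path. Its *piece* is its Minkowski sum with a centred axis-parallel square of side $\sigma_{k+1}/10$, which is a simple polygon. The instance is constructed in time $n^{O(1)}$.

**Lemma 11.** If the formula is satisfiable, all pieces can be translated into a square of side $2K$.

*Proof.* Use the intended translations. In the turns and loops, distinct wires run alongside each other with horizontal or vertical gaps of at least 3, and the slanted parts have slope at most $1/10$. Relative translations of at most 1 keep them apart.

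In the rows, any pair not contained in $A\cup B$ has vertical gap at least $G$ before translation. A pair within $A$, or within $B$, has gap at least $g$ before translation and at least $g-2\sigma_{i+1}=\sigma_{i+1}$ afterwards.

For $a\in A$ and $b\in B$, put $\Delta=t_b-t_a$. We must compare $f_b(x-\Delta_x)+\omega\Delta_y$ with $f_a(x)$. Every comparison that involves the term $aG$ or $bG$ has margin at least $G/4-2$. For the remaining comparison, use

$$h_\omega(x)\le h_\omega(\Delta_x)+|x-\Delta_x|,\qquad \omega\Delta_y\ge h_\omega(\Delta_x)-2\sigma_{i+1}.$$

These give margin at least $\sigma_{i+1}$. All gaps survive the thickening. ∎

The loop forces nearby wires into almost exact alignment. Write a rigid motion as $\varphi(p)=R_\theta p+\tau$, where $R_\theta$ is the rotation by $\theta$.

**Lemma 12.** Suppose wire $a$ is unmoved, and wire $b$ is moved by $\varphi$ with $|\theta|\le10^{-3}$ and $\|\tau\|\le10^{-3}K$. If they are disjoint, then $|\theta|\le15n/K$ and $\|\tau\|_\infty\le25n$.

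*Proof.* The loop has four long edges: bottom, right, top and left. The *middle* of such an edge is the part whose varying coordinate lies in $[K/4,3K/4]$.

For both wires, two consecutive long edges form the graph of a function over a diagonal axis. Disjoint graphs have a fixed order on their common domain. So the middles of these two edges of the moved wire $b$ are both on the inner side, or both on the outer side, of the corresponding edges of $a$. Applying this at three corners shows that the side is the same for all four edges.

Put $u(p)=\varphi(p)-p$. We conclude that there is a sign $s$ such that

$$s\,\langle\mathbf n,u(p)\rangle\ge-3n$$

for every point $p$ in the middle of a long edge of $b$, where $\mathbf n$ is the inner unit normal of that edge.

We have $u_y(x,y)=x\sin\theta+y(\cos\theta-1)+\tau_y$. Add the inequalities for the bottom and top edges at abscissae $K/4$ and $3K/4$, in both orders. This gives

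$$\tfrac12K|\sin\theta|\le6n+\tfrac12K\theta^2,$$

so $|\theta|\le15n/K$. It follows that $\|u(p)-\tau\|\le22n$ on the loop. The four edge inequalities now give $\|\tau\|_\infty\le25n$. ∎

**Lemma 13.** In the unsatisfiable case, consider any packing by rigid motions. Only $O((1-\beta)^kn)$ pieces can have the image of their origin in a given square of side $K$.

*Proof.* Divide these pieces into $O(1)$ classes by angle and position, so that Lemma 12 applies to all relative motions within a class. Fix a class $S$ and choose coordinates in which one of its wires is unmoved. Every $a\in S$ then has $|\theta_a|\le15n/K$ and $\|\tau_a\|_\infty\le25n$.

On the rows, the motion of $a$ differs from the translation $\tau_a$ by at most $\xi=15nR/K\le\sigma_{k+1}/4$. Each moved row is still a graph, and it is vertically within $2\xi$ of the translated graph.

Consider a row of a link of stage $i$, with $a\in A\cap S$ and $b\in B\cap S$. Put $\Delta=\tau_b-\tau_a$, so $\|\Delta\|_\infty\le50n$. At $x=3H/4$ the two wires are in their original order, because $G>50n+4\xi$. Being disjoint, they keep this order along the row. At the tip of $b$, this gives

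$$f_b(0)+\omega\Delta_y\ge f_a(\Delta_x)-4\xi .$$

We have $f_b(0)\le y_0+bg$. Also $h_\omega(\Delta_x)\le50n+1\le G/4-|\Delta_x|$, so $f_a(\Delta_x)\ge y_0+ag+h_\omega(\Delta_x)$. Therefore

$$\omega\Delta_y\ge h_\omega(\Delta_x)-ng-4\xi\ge h_\omega(\Delta_x)-\eta\sigma_i .$$

The link has a row of each sign. By (6), $S$ is consistent, and (5) applies. ∎

### 5.4 The gap

Put $\Lambda=(1-\beta)^{-k}$. In the unsatisfiable case, the origins in any packing of all pieces occupy $\Omega(\Lambda)$ cells of a grid of side $K$. Each origin is within distance $K$ of its piece.

A convex container that holds a piece contains a square of side $K/2$. So only $O(\mathrm{area}/K^2)$ cells lie within distance $K$ of it. The optimal area is therefore $\Omega(\Lambda K^2)$, compared with at most $4K^2$ in the satisfiable case.

For square bins, a square knapsack, or a strip, each of width $CK$ with any fixed $C\ge2$, Lemmas 11 and 13 give the same gap $\Omega(\Lambda)$. Lemma 11 uses only translations and Lemma 13 allows rotations, so the gap holds in both models.

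Since $\log n=k\log W$,

$$\log\Lambda=\Omega\Big(\frac{k}{\log\nu}\Big)=\Omega\Big(\frac{\log n}{\log^2\nu\,\log\log\nu}\Big).$$

For (a), take $k=\lceil2^{(\log\nu)^{0.7}}\rceil$. Then $(\log\log n)^3\ge(\log\nu)^{2.1}$, so the gap exceeds $n^{1/(\log\log n)^3}$ for large $\nu$. Quasi-polynomial time in $n$ is $2^{\nu^{o(1)}}$.

For (b), take $k=\lceil\log^c\nu\rceil$ for a large constant $c$. Then $\log n=O(\log^{c+2}\nu)$ and $\log\Lambda=\Omega(\log^{c-1}\nu)$. The gap exceeds $2^{(\log n)^{1-\varepsilon}}$, and the reduction takes quasi-polynomial time. This proves Theorem 2. ∎

## 6. What remains open

Theorem 1 uses quasi-polynomial time and covers translations only. Without clearance, it remains open whether ratio $O(n^\varepsilon)$ is achievable in polynomial time, or with rotations. The results here do not decide whether star-shaped polygons admit a constant ratio.
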